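# The homotopy type of the complex of parabolic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex of parabolic subgroups of an Artin group is an analog of the curve complex. We determine its homotopy type for Artin groups of FC type. For an irreducible finite type group of rank $n$ it is an infinite wedge of $(n-2)$-spheres, and its homology is the dualizing module of the group. This extends Harer's theorem from braid groups to all finite types. For an infinite type group with connected defining graph it is an infinite wedge of copies of the nerve. We also prove a Solomon–Tits theorem: the poset of all parabolic subgroups is homotopy Cohen–Macaulay.

## 1. Introduction

Let $A=A_S$ be an Artin group of rank $n=|S|$. A *parabolic subgroup* is a conjugate of the subgroup generated by a subset of $S$. In a braid group, the proper irreducible parabolic subgroups correspond to essential curves in the punctured disc. Cumplido, Gebhardt, González-Meneses and Wiest [8] used this correspondence to define a *complex of parabolic subgroups* $\mathcal{CP}_A$ for every finite type Artin group. Morris-Wright [17] extended it to FC type, determined when it is connected, and asked which properties of the curve complex it shares.

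There are two fundamental theorems about the curve complex. Masur and Minsky [16] showed that it is hyperbolic. Harer [13] showed that it is a wedge of spheres whose homology is the virtual dualizing module of the mapping class group. We prove the analog of Harer's theorem.

**Theorem 6.2.** *Let $A$ be an irreducible finite type Artin group of rank $n\ge2$. Then $\mathcal{CP}_A$ is homotopy equivalent to an infinite wedge of $(n-2)$-spheres, and $\tilde H_{n-2}(\mathcal{CP}_A)$ is isomorphic to the dualizing module $H^n(A;\mathbb ZA)$.*

For braid groups this is Harer's theorem. In type $B$ the complex is again a curve complex, by Calvez and Cisneros [5]. We know of no earlier treatment of types $D$, $E$, $F_4$, $H_3$ or $H_4$. Theorem 5.1 also presents the homology as a cyclic module with $n$ explicit relations. Compare Broaddus's theorem [4] for mapping class groups.

In infinite type the answer depends on the *nerve* $L$, the simplicial complex of finite type subsets of $S$.

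**Theorem 6.3.** *Let $A$ be an infinite type Artin group whose Deligne complex is CAT(0). Then $\tilde H_*(\mathcal{CP}_A)\cong\mathbb ZA\otimes\tilde H_*(L)$. Suppose also that $L$ is connected, and that $A$ is of FC type, or $A$ is two-dimensional, or $L$ is simply connected. Then $\mathcal{CP}_A\simeq\bigvee_{g\in A}L$.*

So these complexes need not be wedges of spheres. Sphericity returns when we include the parabolic subgroups of infinite type. Let $\mathcal P(A)$ be the poset of all nontrivial proper parabolic subgroups. It is the counterpart of the Tits building [22] and of the free factor complex [14].

**Theorem 4.1.** *Let $A$ be of FC type or two-dimensional, of rank $n\ge 2$. Then $\mathcal P(A)$ is homotopy Cohen–Macaulay of dimension $n-2$. If $A$ is irreducible of infinite type, then $\tilde H_{n-2}(\mathcal P(A))$ is a free $\mathbb ZA$-module of rank one.*

Our results stop short of all Artin groups, and they do not address hyperbolicity. OpenAI has recently announced proofs of the $K(\pi,1)$ conjecture and of the parabolic intersection conjecture for all Artin groups [18, 19]. Our argument in infinite type also needs fixed sets in the Deligne complex to be contractible. We get this from the CAT(0) property, which Charney and Davis [6] conjectured in general.

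Several ideas come from earlier work. Lemma 3.3 adapts Deligne's shelling [10], using Cumplido's description of standardizers [7]. The elements $r(U,u)$ of Section 5 are the elementary ribbons of Paris [20] and Godelle [11]. Squier [23] proved that finite type Artin groups are duality groups.

Section 2 collects background. Section 3 studies fixed sets of parabolic subgroups, and Section 4 deduces the Solomon–Tits theorem. Section 5 computes the Steinberg module. Section 6 returns to the complex of parabolic subgroups.

## 2. Background on Artin groups and Deligne complexes

Let $S$ be a finite set with Coxeter matrix $(m_{st})$, Artin group $A$ and Coxeter group $W$. For $T\subset S$, write $A_T$ and $W_T$ for the *standard* parabolic subgroups. The set $T$ is of *finite type* if $W_T$ is finite. Its *components* are those of its Coxeter diagram, and it is *irreducible* if it has one component. A parabolic subgroup $gA_Tg^{-1}$ inherits these terms, and its *rank* is $|T|$. These notions are well defined, as one sees by passing to $W$.

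The group $A$ is of *FC type* if every subset with no label $\infty$ is of finite type. It is *two-dimensional* if finite type subsets have at most two elements. Both classes are closed under taking parabolic subgroups. We use three known facts.

**(P1)** (van der Lek [15]) The subgroup $A_T$ is the Artin group on $T$, and $A_T\cap A_U=A_{T\cap U}$.

**(P2)** (Blufstein–Paris [2]) A parabolic subgroup of $A$ contained in $A_V$ has the form $hA_Uh^{-1}$ with $h\in A_V$ and $U\subset V$.

**(P3)** (Godelle's ribbon theorem [11, 12]) Let $A$ be of FC type or two-dimensional, and let $X\subset S$. Let $X_\infty$ be the union of the infinite type components of $X$, and let $X_\infty^\perp$ be the set of generators outside $X_\infty$ that commute with it. If $g^{-1}A_Xg$ is standard, then $g\in A_{X_\infty\cup X_\infty^\perp}$.

By (P2), the members of a chain of parabolic subgroups can be made standard by a single conjugation. Hence all maximal chains in $\mathcal P(A)$ have $n-1$ elements.

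Suppose now that $A$ is of finite type. The following facts are from [3, 10]. Let $A^+$ be the positive monoid, with word length $|\cdot|$. The prefix order, defined by $a\le b$ if $a^{-1}b\in A^+$, is a lattice order on $A$. It has finite intervals and is invariant under left multiplication. Each coset $gA_T$ is a sublattice and contains every interval between two of its elements.

We call $b$ a *suffix* of $g\in A^+$ if $b$ and $gb^{-1}$ are positive. Let $\bar w$ be the positive lift of $w\in W$. Let $w_T$ be the longest element of $W_T$, and put $\Delta_T=\bar w_T$ and $\Delta=\Delta_S$. Conjugation by $\Delta_T$ permutes $T$ as $w_T$ does. If every element of $T$ is a suffix of $g$, then so is $\Delta_T$. Every element of $A$ becomes positive after multiplication by a large power of the central element $\Delta^2$.

For $P=gA_Tg^{-1}$, put $z_P=g\Delta_T^eg^{-1}$, where $e\in\{1,2\}$ is least such that $\Delta_T^e$ is central in $A_T$.

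**(P4)** (Cumplido [7]) In finite type, $z_P$ depends only on $P$, and $P$ is standard if and only if $z_P\in A^+$.

We identify a poset with its order complex. The empty set counts as $(-2)$-connected, and the join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected. We use *Quillen's fiber lemma* [21]: a poset map $f:X\to Y$ is a homotopy equivalence if all the fibers $f^{-1}(Y_{\le y})$ are contractible, or if all the fibers $f^{-1}(Y_{\ge y})$ are.

**Definition 2.1.** The *Deligne complex* $\mathcal D$ is the poset of cosets $gA_T$ with $T$ of finite type. The *Artin complex* $\mathcal X$ is the poset of cosets $gA_U$ with $U\ne S$. Both are ordered by inclusion. For a parabolic subgroup $P$, let $\mathcal D^P$ and $\mathcal X^P$ be the subposets of cosets $gA_U$ with $P\subset gA_Ug^{-1}$.

We also view $\mathcal X$ as a complex of simplices, in which $gA_U$ has dimension $n-1-|U|$ and its faces are the larger cosets.

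**Remark 2.2.** We say that $\mathcal D$ is CAT(0) if its Moussong metric or its cubical metric is. The first holds for two-dimensional groups and the second for FC type [6]. Point stabilizers in $\mathcal D$ are finite type parabolic subgroups, and $\mathcal D^P$ is the fixed set of $P$. So if $\mathcal D$ is CAT(0) and $P$ is of finite type, then $\mathcal D^P$ is nonempty and convex, hence contractible.

## 3. Fixed sets of parabolic subgroups

For a parabolic subgroup $P$ of a finite type Artin group, let
$$\operatorname{Std}(P)=\{g\in A: g^{-1}Pg\text{ is standard}\}.$$

**Lemma 3.1.** *The set $\operatorname{Std}(P)$ is a sublattice of $A$. It is invariant under left multiplication by the centralizer of $z_P$.*

*Proof.* By (P4), $\operatorname{Std}(P)=\{g: g\le z_Pg\}$. Both claims follow because left multiplication is a lattice automorphism. ∎

**Lemma 3.2.** *Let $A$ be of finite type. If $z_{P_1},\dots,z_{P_k}$ commute pairwise, then $\bigcap_i\operatorname{Std}(P_i)\neq\emptyset$.*

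*Proof.* By induction, choose $g\in\bigcap_{i<k}\operatorname{Std}(P_i)$. Put $z=z_{P_k}$ and
$$y_j=g\wedge zg\wedge\dots\wedge z^jg.$$
By Lemma 3.1, $y_j\in\bigcap_{i<k}\operatorname{Std}(P_i)$.

Using a negative power of $\Delta^2$, choose $h\in\operatorname{Std}(P_k)$ with $h\le g$. Then $h\le z^jh\le z^jg$ for all $j\geq 0$. So the decreasing sequence $(y_j)$ is bounded below, and for some $j$ we have $y_j=y_{j+1}=g\wedge zy_j$. Thus $y_j\le zy_j$, which means $y_j\in\operatorname{Std}(P_k)$. ∎

Let $P$ be a proper parabolic subgroup of rank $r$ in any Artin group. By (P2), $\mathcal X^P$ is pure of dimension $n-r-1$. Its facets are the cosets $gA_U$ with $gA_Ug^{-1}=P$.

**Lemma 3.3.** *If $A$ is of finite type, then $\mathcal X^P$ is $(n-r-2)$-connected.*

*Proof.* The complex is nonempty, so we may assume $n-r\ge2$. Let $Y$ be the union of the facets that contain a positive element. A power of $\Delta^2$ moves any finite subcomplex of $\mathcal X^P$ into $Y$. It therefore suffices to show that $Y$ is $(n-r-2)$-connected.

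Each facet $c$ of $Y$ has a least positive element $g_c$. This element lies in $\operatorname{Std}(P)$ and determines $c$. List the facets in order of nondecreasing $|g_c|$.

Fix a facet $c=gA_U$ with $g=g_c$. Suppose that $U\subset V\subset S$ and that the coset $gA_V$ contains an earlier facet $c'$. We claim that $gA_{U\cup\{u\}}$ contains an earlier facet for some $u\in V\smallsetminus U$.

Put $m=g\wedge g_{c'}$. This is a positive element of $\operatorname{Std}(P)\cap gA_V$. It differs from $g$, because $|g_{c'}|\le|g|$ and $c'\ne c$. Hence $m\le gu^{-1}$ for some $u\in V$. In particular $gu^{-1}$ is positive, so $u\notin U$ by the minimality of $g$ in $c$.

Both $m$ and $g\Delta_{U\cup\{u\}}^{-1}$ lie in $\operatorname{Std}(P)$, and both are at most $gu^{-1}$. Their join $h$ therefore lies in $\operatorname{Std}(P)$ and satisfies
$$1\le h,\qquad g\Delta_{U\cup\{u\}}^{-1}\le h\le gu^{-1}.$$
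So $h\in gA_{U\cup\{u\}}$, and $h^{-1}Ph=A_{U'}$ for some $U'\subset U\cup\{u\}$. Since $|h|<|g|$, the facet $hA_{U'}$ is earlier than $c$. This proves the claim.

By the claim, each facet meets the union of the earlier ones in a union of codimension one faces. Taking $V=S$ shows that this union is nonempty for every facet after the first. So each later facet is attached along a contractible subcomplex or along its whole boundary. Hence $Y$ is $(n-r-2)$-connected. ∎

**Lemma 3.4.** *Let $A$ be irreducible of infinite type, and either of FC type or two-dimensional. Then $\mathcal X^P$ is contractible for every proper parabolic subgroup $P$, including the trivial one.*

*Proof.* First let $P$ be of finite type, and consider the inclusion $\mathcal D^P\to\mathcal X^P$. Its fiber below $gA_U$ is isomorphic to the fixed set of $g^{-1}Pg$ in the Deligne complex of $A_U$. This is contractible by (P2) and Remark 2.2. So $\mathcal X^P\simeq\mathcal D^P$ is contractible.

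Now let $P$ be of infinite type. We may assume $P=A_X$. Put $K=X_\infty\cup X_\infty^\perp$. Then $X\subset K$, and $K\ne S$ because $A$ is irreducible and $P$ is proper.

By (P2), every coset in $\mathcal X^P$ can be written as $gA_U$ with $g^{-1}Pg$ standard. Then $g\in A_K$ by (P3). So by (P1),
$$f(gA_U)=gA_U\cap A_K=gA_{U\cap K}$$
is again a coset, and it is fixed by $P$. The map $f:\mathcal X^P\to\mathcal X^P$ preserves order and satisfies $x\ge f(x)\le A_K$. It follows that the identity of $\mathcal X^P$ is homotopic to a constant map. ∎

**Corollary 3.5.** *If $A$ is of FC type or two-dimensional, and $P$ is a proper parabolic subgroup of rank $r$, then $\mathcal X^P$ is $(n-r-2)$-connected.*

*Proof.* Write $A=\prod A_i$ with each $A_i$ irreducible, and correspondingly $P=\prod P_i$. Then $\mathcal X^P$ is the join of the complexes $\mathcal X(A_i)^{P_i}$, where a factor is empty if $P_i=A_i$. Apply Lemmas 3.3 and 3.4. ∎

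## 4. The poset of parabolic subgroups

Number the generators $s_1,\dots,s_n$. A *flag* is a chain $\emptyset=T_0\subset T_1\subset\dots\subset T_n=S$ with $|T_i|=i$. Its sign is that of the permutation in which it adds the generators. The *standard apartment* is the cycle
$$\alpha=\sum_{T_\bullet}\operatorname{sgn}(T_\bullet)\,\big(A_{T_1}<\dots<A_{T_{n-1}}\big).$$
It lies in the *Steinberg module* $\operatorname{St}(A)=\tilde H_{n-2}(\mathcal P(A))$, which is the group of top-dimensional cycles.

**Theorem 4.1.** *Let $A$ be of FC type or two-dimensional, of rank $n\ge2$.*

1. *The poset $\mathcal P(A)$ is homotopy Cohen–Macaulay of dimension $n-2$. That is, for all parabolic subgroups $P\subsetneq Q$, the open interval $(P,Q)$ is a wedge of spheres of dimension $\operatorname{rk}Q-\operatorname{rk}P-2$.*
2. *The module $\operatorname{St}(A)$ is generated by $\alpha$.*
3. *If $A$ is irreducible of infinite type, then $\operatorname{St}(A)$ is freely generated by $\alpha$.*

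*Proof.* By (P2) we may assume $Q=A$ in (1). We induct on $k=n-\operatorname{rk}P$. The interval $I=(P,A)$ has dimension $k-2$, so we must show that it is $(k-3)$-connected. This is vacuous for $k=1$.

Let $\Sigma$ be the $(k-2)$-skeleton of $\mathcal X^P$, viewed as a poset of cosets. It consists of the cosets whose stabilizer lies in $I$. By Corollary 3.5, it is $(k-3)$-connected.

Form the poset $Z=\Sigma\sqcup I$, keeping the given orders and declaring $R<gA_U$ whenever $R\subset gA_Ug^{-1}$. Send each coset to its stabilizer and fix $I$. This defines an order-preserving retraction $\pi:Z\to I$ with $\pi(x)\le x$. So $\pi$ is a homotopy equivalence.

Build $Z$ from $\Sigma$ by adding the elements of $I$ in order of increasing rank. An element $R$ of rank $\operatorname{rk}P+j$ is attached as a cone over the join
$$(P,R)*\mathcal X^R.$$
The first factor is $(j-3)$-connected by induction. The second is $(k-j-2)$-connected by Corollary 3.5. So the join is $(k-3)$-connected. It follows that $Z$ is $(k-3)$-connected and that $\tilde H_{k-2}(\Sigma)\to\tilde H_{k-2}(Z)$ is onto. This proves (1).

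Now take $P=1$. Since $\mathcal X$ is $(n-2)$-connected, $\tilde H_{n-2}(\Sigma)$ is generated by the boundaries of the facets $gA_\emptyset$. The map $\pi$ sends these boundaries to $\pm g\alpha$. This proves (2).

In case (3), every $\mathcal X^R$ is contractible by Lemma 3.4, so $\Sigma\to Z$ is a homotopy equivalence. The complex $\mathcal X$ is also contractible, so the boundaries of its facets form a basis of $\tilde H_{n-2}(\Sigma)$. ∎

## 5. The Steinberg module in finite type

In this section $A$ is of finite type and has rank $n\ge2$. For $s\in S$, let $W^s$ be the set of shortest representatives of the cosets $wW_{S\smallsetminus\{s\}}$. Put
$$\rho_s=\sum_{w\in W^s}(-1)^{\ell(w)}\,\bar w^{-1}\in\mathbb ZA.$$

The universal cover of the Salvetti complex is contractible [10]. It has one cell $(g,T)$ for each $g\in A$ and $T\subset S$. By [9, 23], the boundary of a top cell is
$$\partial(g,S)=\sum_{s\in S}\pm\sum_{w\in W^s}(-1)^{\ell(w)}\,(g\bar w,S\smallsetminus\{s\}),$$
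where the outer sign depends only on $s$. Taking compactly supported cohomology gives
$$H^n(A;\mathbb ZA)\cong M:=\mathbb ZA\Big/\sum_{s\in S}\mathbb ZA\,\rho_s .$$

**Theorem 5.1.** *The map $g\mapsto g\alpha$ induces an isomorphism $M\to\operatorname{St}(A)$.*

For $U\subset S$ and $u\notin U$, put
$$r(U,u)=\Delta_{U\cup\{u\}}\Delta_U^{-1}.$$
This is the positive lift of $w_{U\cup\{u\}}w_U$. It has $u$ as a suffix, and it conjugates the elements of $U$ to generators.

**Lemma 5.2.** *For every $s\in S$, we have $\rho_s\alpha=0$.*

*Proof.* The terms of $\rho_s\alpha$ are indexed by pairs $(w,T_\bullet)$ with $w\in W^s$. Such a pair contributes the chain $(\bar w^{-1}A_{T_i}\bar w)_i$ with sign $(-1)^{\ell(w)}\operatorname{sgn}(T_\bullet)$. We construct an involution on pairs that preserves the chain and reverses the sign.

Let $C$ be the fundamental chamber in the reflection representation. Let $\omega\ne0$ be a point of $\overline C$ fixed by $W_{S\smallsetminus\{s\}}$. Then $w\in W^s$ exactly when no reflection hyperplane through $\omega$ separates $C$ from $w^{-1}C$.

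Given a pair, put $X_i=w^{-1}\operatorname{Fix}(W_{T_i})$. Let $j$ be least with $\omega\notin X_j$. Write $U=T_{j-1}$, $V=T_j=U\cup\{u\}$ and $d=w_Uw_V$. Define
$$w'=d^{-1}w,\qquad T'_i=d^{-1}T_id\ \ (i<j),\qquad T'_i=T_i\ \ (i\ge j).$$
The new pair has the same subspaces $X_i$, hence the same index $j$. Its associated element is $d^{-1}$. So applying the construction twice returns the original pair.

Let $\mathcal H$ be the set of hyperplanes separating $w^{-1}C$ from $w'^{-1}C$. These are exactly the reflection hyperplanes that contain $X_j$ but not $X_{j-1}$. None contains $\omega$, since $X_{j-1}=X_j+\mathbb R\omega$. Therefore $w'\in W^s$.

*The chains agree.* Choose a point $x\in X_{j-1}\smallsetminus X_j$ in the closure of $w^{-1}C$. A hyperplane in $\mathcal H$ separates $C$ from $w^{-1}C$ exactly when $X_j$ separates $\omega$ from $x$ in $X_{j-1}$. So either all of them do or none does. After exchanging the two pairs if necessary, we may assume that none does.

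Then $\ell(w')=\ell(d^{-1})+\ell(w)$, so $\bar w'=r(U,u)\bar w$. Since $r(U,u)A_{T_i}r(U,u)^{-1}=A_{T'_i}$ for all $i$, the two chains coincide.

*The signs differ.* Let $e_t$ be the simple root of $t\in S$, and write $T_i\smallsetminus T_{i-1}=\{t_i\}$. The sign of a pair is the orientation of the basis $(w^{-1}e_{t_i})_i$ relative to $(e_{s_i})_i$. The basis of the new pair is $(w^{-1}d\,e_{t'_i})_i$, and

- $d\,e_{t'_i}=e_{t_i}$ for $i<j$;
- $d\,e_{t'_j}=-w_Ue_u\equiv-e_u$ modulo the simple roots of $U$;
- $d\,e_{t'_i}\equiv e_{t_i}$ modulo the simple roots of $V$, for $i>j$.

The change of basis is triangular with determinant $-1$. ∎

Put $\delta_s=\Delta\Delta_{S\smallsetminus\{s\}}^{-1}$. Call $g\in A^+$ *admissible* if no $\delta_s$ is a suffix of $g$.

We use a standard fact about weak order [1]: the lifts of the shortest representatives of $W/W_U$ are exactly the suffixes of $\Delta\Delta_U^{-1}$. In particular, $\bar w$ is a suffix of $\delta_s$ for each $w\in W^s$. Also $\delta_s$ is a suffix of $\Delta\Delta_U^{-1}$ whenever $s\notin U$.

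**Lemma 5.3.** *The cycles $g\alpha$, for admissible $g$, are linearly independent.*

*Proof.* It suffices to find, for each admissible $g$, a chain of $g\alpha$ that occurs in no $h\alpha$ with $h\in A^+$, $h\ne g$ and $|h|\le|g|$.

For $x\in A^+$ and $u\notin U$, every element of $U$ is a suffix of $x\Delta_U$. Hence
$$u\text{ is a suffix of }x\Delta_U\iff r(U,u)\text{ is a suffix of }x.\tag{$*$}$$
When these conditions hold, $u$ is also a suffix of $x$.

For each $U\ne S$ there is some $u\notin U$ such that $r(U,u)$ is not a suffix of $g$. Otherwise, by $(*)$, every generator would be a suffix of $g\Delta_U$. Then $\Delta\Delta_U^{-1}$ would be a suffix of $g$, contradicting admissibility.

Starting from $T_0=\emptyset$, we can therefore choose a flag $T_i=T_{i-1}\cup\{u_i\}$ such that no $r(T_{i-1},u_i)$ is a suffix of $g$. Put $P_i=gA_{T_i}g^{-1}$.

Suppose that the chain $(P_i)$ occurs in $h\alpha$, with $h$ as above. Then $h\in\operatorname{Std}(P_i)$ for all $i$. By Lemma 3.1, the same holds for $m=g\wedge h$. The element $m$ is positive and differs from $g$, so $b=m^{-1}g$ is positive and nontrivial.

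Let $j$ be least with $b\in A_{T_j}$, and put $U=T_{j-1}$ and $u=u_j$. The subgroup $bA_Ub^{-1}=m^{-1}P_{j-1}m$ is standard. Write $b=b_0b_1$, where $b_1\in A_U^+$ and $b_0$ is positive with no suffix in $U$. Since $b\notin A_U$, the element $b_0$ has suffix $u$.

The subgroup $b_0A_Ub_0^{-1}$ is standard, so $b_0z_{A_U}=z'b_0$ with $z'$ positive. Thus $u$ is a suffix of $b_0\Delta_U$ or of $b_0\Delta_U^2$. Applying $(*)$ once or twice shows that $r=r(U,u)$ is a suffix of $b_0$. Since $rb_1r^{-1}$ is positive, $r$ is also a suffix of $b$, and hence of $g$. This contradicts the choice of the flag. ∎

*Proof of Theorem 5.1.* The map is well defined by Lemma 5.2. It is onto by Theorem 4.1(2).

If $g\in A^+$ has suffix $\delta_s$, then the relation $g\rho_s=0$ expresses $g$ in $M$ as a combination of shorter positive elements. So the image of $\mathbb ZA^+$ in $M$ is spanned by admissible elements. By Lemma 5.3, the map is injective on this image. Every element of $M$ can be moved into this image by a power of $\Delta^2$, so the map is injective. ∎

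## 6. The complex of parabolic subgroups

**Definition** ([8, 17]). Two parabolic subgroups are *adjacent* if one properly contains the other, or if they intersect trivially and commute elementwise. The complex $\mathcal{CP}_A$ is the flag complex of this relation on the proper irreducible finite type parabolic subgroups.

Let $\mathcal P^f(A)\subset\mathcal P(A)$ consist of the subgroups of finite type.

**Lemma 6.1.** *Let $A$ be irreducible of finite type, or of infinite type with CAT(0) Deligne complex. Then there is an $A$-equivariant map $\mathcal{CP}_A\to\mathcal P^f(A)$ that is a homotopy equivalence.*

*Proof.* Let $\sigma=\{P_1,\dots,P_k\}$ be a simplex. We first show that its members lie in a common finite type parabolic subgroup $R$. In finite type, take $R=A$.

In infinite type, the maximal members of $\sigma$ commute with one another, and each fixes a point of $\mathcal D$. Commuting groups preserve each other's fixed sets, which are closed and convex. Successive nearest point projections therefore give a common fixed point. Take $R$ to be its stabilizer.

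Adjacency implies that the elements $z_{P_i}$ commute. By (P2) and Lemma 3.2 applied in $R$, we can write $P_i=gA_{T_i}g^{-1}$ for a single $g$. So the $P_i$ generate the finite type parabolic subgroup $J(\sigma)=gA_{\bigcup T_i}g^{-1}$.

This subgroup is proper. That is clear in infinite type. In finite type, the maximal sets $T_i$ are proper, disjoint and mutually commuting, so they cannot cover the irreducible set $S$.

Thus $J$ is a poset map from the simplices of $\mathcal{CP}_A$ to $\mathcal P^f(A)$. Its fiber below $Q$ is the full subcomplex on the vertices contained in $Q$. By (P2), each such vertex lies in one irreducible factor of $Q$. So the fiber is a cone, with any irreducible factor of $Q$ as apex. Quillen's lemma finishes the proof. ∎

**Theorem 6.2.** *Let $A$ be an irreducible finite type Artin group of rank $n\ge2$. Then $\mathcal{CP}_A$ is homotopy equivalent to an infinite wedge of $(n-2)$-spheres, and $\tilde H_{n-2}(\mathcal{CP}_A)\cong H^n(A;\mathbb ZA)$ as $A$-modules.*

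*Proof.* Here $\mathcal P^f(A)=\mathcal P(A)$. Combine Lemma 6.1 with Theorems 4.1 and 5.1.

It remains to see that the wedge is infinite. By irreducibility, each $\delta_t$ involves at least two generators. So the powers $s^k$, for $k\geq 0$, are admissible, and Lemma 5.3 applies. ∎

**Theorem 6.3.** *Let $A$ be an infinite type Artin group whose Deligne complex is CAT(0). Then $\tilde H_*(\mathcal{CP}_A)\cong\mathbb ZA\otimes\tilde H_*(L)$. Suppose also that $L$ is connected, and that $A$ is of FC type, or $A$ is two-dimensional, or $L$ is simply connected. Then $\mathcal{CP}_A\simeq\bigvee_{g\in A}L$.*

*Proof.* Let $\mathcal D_0\subset\mathcal D$ consist of the cosets $gA_T$ with $T\ne\emptyset$. The stabilizer map $\mathcal D_0\to\mathcal P^f(A)$ has fiber $\mathcal D^P$ above $P$, which is contractible by Remark 2.2. So $\mathcal{CP}_A\simeq\mathcal D_0$ by Lemma 6.1.

The complex $\mathcal D_0$ is the union of the subcomplexes
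$$L_g=\{gA_T: T\neq\emptyset\text{ of finite type}\},\qquad g\in A,$$
each homeomorphic to $L$. The contractible complex $\mathcal D$ is obtained by coning off every $L_g$. The exact sequence of the pair $(\mathcal D,\mathcal D_0)$ shows that $\bigoplus_g\tilde H_*(L_g)\to\tilde H_*(\mathcal D_0)$ is an isomorphism. This proves the first assertion.

Assume now that $L$ is connected, so that $\mathcal D_0$ is connected. If $L$ is simply connected, then coning does not change the fundamental group. So $\mathcal D_0$ is simply connected, and Whitehead's theorem applies. If $A$ is two-dimensional, then $\mathcal D_0$ and $L$ are graphs, and the homology calculation suffices.

Finally, let $A$ be of FC type. Give $\mathcal D$ its CAT(0) cubical structure, whose cubes are the intervals $[gA_U,gA_V]$. Let $\lambda$ be the edge-path distance from the vertex $A_\emptyset$, and write $\|g\|=\lambda(gA_\emptyset)$. We use two standard properties of CAT(0) cube complexes:

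- $\lambda$ changes by $\pm1$ along each edge, and changes equally along parallel edges of a cube;
- the edges at a vertex that decrease $\lambda$ span a cube.

Well-order $A$ so that $\|\cdot\|$ is nondecreasing, and fix $g\ne1$. Let $\mathcal F$ be the poset of finite type sets $T$ such that $gA_T$ contains an element earlier than $g$. The intersection of $L_g$ with the union of the earlier $L_h$ is isomorphic to $\mathcal F$. We will show that $\mathcal F$ is contractible.

Let $E=\{s\in S:\lambda(gA_{\{s\}})<\|g\|\}$. This set is nonempty and of finite type, and $\lambda(gA_E)=\|g\|-|E|$.

*Claim 1: $E\in\mathcal F$.* Some edge at $gA_E$ decreases $\lambda$. It cannot lead up to $gA_{E\cup\{t\}}$, since the parallel edge at $gA_\emptyset$ would then give $t\in E$. So it leads down to some $hA_{E\smallsetminus\{t\}}\subset gA_E$. Then $\|h\|\le\|g\|-2$, which proves the claim.

*Claim 2: if $T\in\mathcal F$, then $T\cap E\in\mathcal F$.* Let $h\in gA_T$ be earlier than $g$. By (P1), there is a least $V\subset T$ with $h\in gA_V$. If $V\subset E$, we are done.

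Otherwise put $y=gA_V$ and $V_0=V\cap E$. Then
$$\lambda(y)=\|g\|-|V_0|+|V\smallsetminus V_0|>\|h\|-|V|.$$
So in the cube $[hA_\emptyset,y]$, some edge from $y$ down to $hA_{V\smallsetminus\{t\}}$ decreases $\lambda$. The edges from $y$ down to $gA_{V\smallsetminus\{t'\}}$, for $t'\in V\smallsetminus V_0$, also decrease $\lambda$. They differ from the first edge by the minimality of $V$.

Together these edges span a cube of dimension $|V\smallsetminus V_0|+1$. By (P1), its bottom vertex is a coset $kA_U\subset gA_{V_0}$. We have $|U|=|V_0|-1$ and $\lambda(kA_U)=\|g\|-|V_0|-1$. Thus $\|k\|\le\|g\|-2$. It follows that $V_0\in\mathcal F$, and hence $T\cap E\in\mathcal F$.

By the two claims, the inequalities $T\ge T\cap E\le E$ contract $\mathcal F$. So each $L_g$ with $g\ne1$ is attached along a contractible subcomplex, and it adds a wedge summand $L$. Transfinite induction, with compactness at limit stages, gives $\mathcal D_0\simeq\bigvee_{g\in A}L$. ∎

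For example, let $A$ be of FC type and of infinite type. Then $\mathcal{CP}_A$ is contractible if and only if $L$ is, and it is $k$-connected if and only if $L$ is. The case $k=0$ recovers the infinite type part of the connectivity criterion in [17].

If the Charney–Davis conjecture holds, then the homology calculation in Theorem 6.3 applies to every Artin group of infinite type. We expect the Solomon–Tits theorem to hold in the same generality.

**Conjecture 6.4.** *For every Artin group $A$ of rank $n\ge2$, the poset $\mathcal P(A)$ is homotopy Cohen–Macaulay of dimension $n-2$.*

By the proof of Theorem 4.1, it would suffice to extend Lemma 3.4 to all irreducible Artin groups of infinite type.
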